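\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Z{{\bf Z}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\O{{\mathcal O}}
\def\Pic{{\rm Pic}}

\begin{document}

\title[Rigid surfaces without fibrations]{Calabi--Yau threefolds with infinitely many rigid surfaces and no fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson asked whether a Calabi--Yau threefold with infinitely many rigid non-movable surfaces must be of fibre type. We show that the answer is no. There is a simply connected example of Picard number three, the smallest value possible, on which every divisor with two independent sections is big (Theorem 0.1). Its very general deformations have the same properties (Corollary 0.2). The construction works in every dimension at least three. In each dimension we find all the non-movable prime divisors, all the effective divisors which are not big, and the pseudo-effective cone (Theorem 0.3).
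\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a simply connected smooth complex projective Calabi--Yau threefold. Following Wilson \cite[Definition 2.1]{Wil}, an irreducible surface on $X$ is called \emph{rigid non-movable} if it survives every small deformation of $X$ and has no mobile multiple. We say that $X$ is of \emph{fibre type} if some minimal model of $X$ has a surjective morphism onto a projective curve or surface.

These two notions organise the approach to boundedness in \cite{Wil}, and much of that programme has since been carried out. Wilson proved that the cubic form and $c_2$ bound $X$ when the Picard number $\rho$ is two, and Li has treated $\rho\ge3$ \cite{Li1,Li2}. Fibred Calabi--Yau threefolds are bounded with no topological hypothesis, by Engel, Filipazzi, Greer, Mauri and Svaldi \cite{EFGMS}. Xu has bounded the Hodge numbers of all Calabi--Yau threefolds \cite{Xu}.

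At the end of \cite[\S2]{Wil}, Wilson asks whether the presence of infinitely many rigid non-movable surfaces forces $X$ to be of fibre type. The model is an elliptic fibration with infinitely many sections. In view of \cite{EFGMS}, a positive answer would mean that, outside a birationally bounded family, every Calabi--Yau threefold has only finitely many such surfaces. We show that the answer is negative.

\begin{thm}
There is a simply connected Calabi--Yau threefold $X$ with $\rho(X)=3$ which contains infinitely many rigid non-movable surfaces, and on which every divisor $D$ with $h^0(X,D)\ge2$ is big. In particular, $X$ is not of fibre type.
\end{thm}

\begin{cor}
The same assertions hold for a very general member of the Kuranishi family of $X$.
\end{cor}

The Picard number cannot be lowered, since for $\rho\le2$ there are at most two rigid non-movable surfaces \cite[\S5]{Wil}. We deduce Theorem 0.1 from a more precise statement, valid in all dimensions.

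\begin{thm}
For every $n\ge3$ there is a simply connected projective $n$-fold $X$, smooth and with $K_X\sim0$, such that $\rho(X)=3$ and $H^i(X,\O_X)=0$ for $0<i<n$, and which contains distinct prime divisors $S_k$, $k\in\Z$, with the following properties.

(i) The $S_k$ are rational varieties, and lie in one orbit of the birational automorphism group of $X$.

(ii) Every other prime divisor on $X$ is big.

(iii) The effective divisors which are not big are exactly the divisors $aS_k+bS_{k+2}$ with $a,b\ge0$. Each of them has $h^0=1$.

(iv) The pseudo-effective cone is the closure of the cone generated by the $S_k$. The non-zero movable classes which are not big form two irrational rays.
\end{thm}

Our starting point is Oguiso's threefold \cite{Og}, the general complete intersection of divisors of bidegrees $(1,1)$, $(1,1)$, $(2,2)$ in $\P^3\times\P^3$. He showed that its two covering involutions generate an infinite group, and that its movable cone has two irrational edges. Y\'a\~nez \cite{Yan} studied such complete intersections in higher dimensions. The involutions, and their action on the two hyperplane classes, come from these papers.

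Oguiso's threefold has no non-movable surfaces. We specialise it so that it contains a plane, and take a small resolution. The plane then has an infinite orbit. The point to be proved is that the extra divisor class creates no fibration, and this comes down to the negativity of a $2\times2$ intersection matrix.

The paper answers this one question of \cite{Wil}. It does not settle the larger problem raised there, whether Calabi--Yau threefolds have finitely many topological types.

\section{Preliminaries}

We work over the complex numbers and use the terminology of \cite[\S1]{Wil}. A divisor is \emph{mobile} if its complete linear system is non-empty and free of fixed components. A real class is \emph{movable} if it lies in the closed cone generated by the mobile divisors. The big classes form the interior of the pseudo-effective cone, so the sum of a big class and an effective class is big.

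A birational map which is an isomorphism in codimension one acts on divisors by strict transform. This action respects linear equivalence and composition, and it preserves spaces of sections. It therefore preserves mobility and bigness.

Two birational minimal models are isomorphic in codimension one. If one of them maps onto a projective variety of smaller positive dimension, the pull-back of a very ample divisor has two independent sections and is not big. Thus the last sentence of Theorem 0.1 follows from the one before it.

\begin{lem}
Let $X$ be a smooth projective $n$-fold and let $p:X\to\P^n$ be a generically finite morphism of degree two which contracts no divisor. Put $L=p^*\O(1)$. Then the covering involution $\sigma$ is an isomorphism in codimension one, and
$$D+\sigma D=(D\cdot L^{n-1})\,L\qquad\text{for all }D\in\Pic(X).$$
\end{lem}

\begin{proof}
Let $R\subset\P^n$ be the closed set over which the fibres have positive dimension. It has codimension at least two, and by hypothesis so does $p^{-1}(R)$. The variety $X\setminus p^{-1}(R)$ is the normalisation of $\P^n\setminus R$ in a quadratic extension, so $\sigma$ is an automorphism of it. On this open set $D+\sigma D=p^*p_*D$, and hence the same holds on $X$. Finally, $p_*D$ has degree $D\cdot L^{n-1}$.
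\end{proof}

\section{The construction}

Fix $n\ge3$. On $P=\P^n\times\P^n$ take coordinates $x_0,\dots,x_n$ and $y_0,\dots,y_n$. Let $p_1,p_2$ be the projections and $H_1,H_2$ the hyperplane classes, and put $H=H_1+H_2$. We use the same symbols on every variety mapping to $P$. Let
$$\Lambda=\{(x,y)\ :\ x=y,\ x_0=0\}\cong\P^{n-1}.$$
Its ideal is generated by $x_0$, $y_0$ and the minors $x_iy_j-x_jy_i$. Hence, if $B\to P$ is the blow-up of $\Lambda$ with exceptional divisor $E$, the class $H-E$ is base point free and $2H-E$ is very ample. The sections of $aH-E$ are the forms of bidegree $(a,a)$ vanishing on $\Lambda$.

Choose general forms $f_1,\dots,f_{n-1}$ of bidegree $(1,1)$ vanishing on $\Lambda$. Then choose a general form $q$ of bidegree $(2,2)$ vanishing on $\Lambda$. Put
$$\bar V=\{f_1=\dots=f_{n-1}=0\}\subset P,\qquad \bar X=\bar V\cap\{q=0\}.$$
Let $X\subset V\subset B$ be the zero loci of the same forms, regarded as sections of $H-E$ and $2H-E$. Put $S=X\cap E$. Thus $V\setminus E\cong\bar V\setminus\Lambda$ and $X\setminus S\cong\bar X\setminus\Lambda$.

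\begin{lem}
The varieties $V$, $X$, $V\cap E$ and $S$ are smooth and irreducible, of dimensions $n+1$, $n$, $n$ and $n-1$. The morphism $S\to\Lambda$ is birational, and $K_X\sim0$.
\end{lem}

\begin{proof}
Bertini's theorem gives smoothness and the dimensions, so for irreducibility it is enough to prove connectedness.

The fibres of $E\to\Lambda$ are $n$-dimensional projective spaces, on which $H-E$ and $2H-E$ both restrict to $\O(1)$. The fibres of $V\cap E\to\Lambda$ and of $S\to\Lambda$ are therefore non-empty linear spaces. So $V\cap E$ and $S$ are connected, and $S\to\Lambda$ is birational. It also follows that $V\to\bar V$ is surjective with connected fibres. The fibres of $p_1:\bar V\to\P^n$ are non-empty linear spaces too, so $\bar V$ and $V$ are connected. Then $X$ is connected, being an ample divisor on $V$.

Since $\Lambda$ has codimension $n+1$, we have $K_B=-(n+1)H+nE$. The classes of the $n$ equations of $X$ add up to $(n+1)H-nE$, and adjunction gives $K_X\sim0$.
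\end{proof}

Let $T\subset\P^n$ be the set of points $x$ at which the linear forms $f_i(x,\cdot)$ are dependent. For $x\notin T$ the fibre of $p_1:\bar V\to\P^n$ is a line $L_x$.

\begin{lem}
(i) We have $\dim T\le n-3$ and $\dim\big(\bar V\cap p_1^{-1}(T)\big)\le n-1$.

(ii) Neither $p_1:X\to\P^n$ nor $p_2:X\to\P^n$ contracts a divisor.
\end{lem}

\begin{proof}
Let $a=1$ or $2$, and restrict the forms of bidegree $(a,a)$ vanishing on $\Lambda$ to $\{x\}\times\P^n$. If $x_0\ne0$ we obtain all forms of degree $a$ in $y$, by using multiples of $x_0$. If $x_0=0$ we obtain exactly those which vanish at the point $y=x$, since $y_0$ and the minors generate the ideal of that point. We can therefore count conditions separately on $\{x_0\ne0\}$ and on $\{x_0=0\}$.

(i) Let $T_r$ be the locus where the $f_i(x,\cdot)$ have rank $n-1-r$, with $r\ge1$. For $x_0\ne0$ these $n-1$ forms vary in a space of dimension $n+1$, and the rank condition has codimension $r(r+2)$. For $x_0=0$ they vary in a space of dimension $n$, and the codimension is $r(r+1)$. So for general $f_i$,
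$$\dim T_r\le\max\{n-r(r+2),\ n-1-r(r+1)\}=n-1-r(r+1).$$
The fibres of $\bar V$ over $T_r$ have dimension $r+1$, so their union has dimension at most $n-r^2$. This proves (i).

(ii) Exchanging $x$ and $y$ preserves $\Lambda$, so it suffices to treat $p_1$. Suppose that $p_1$ contracts a prime divisor $D$. Then $D\ne S$, because $p_1(S)$ is a hyperplane. The image $\bar D\subset\bar X$ therefore has dimension $n-1$ and is not contained in $\Lambda$.

If $p_1(\bar D)\subset T$, then by (i) $\bar D$ is an irreducible component of $\bar V\cap p_1^{-1}(T)$. There are finitely many such components and they do not depend on $q$. A general $q$ vanishes identically on none of those not contained in $\Lambda$, which is a contradiction.

Otherwise $\bar D$ is swept out by an $(n-2)$-dimensional family of lines $L_x$ on which $q$ vanishes. Vanishing on $L_x$ imposes three conditions on $q$ if $x_0\ne0$, and two if $x_0=0$. So for general $q$ these points $x$ form a set of dimension at most $n-3$. This is again a contradiction.
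\end{proof}

\begin{prop}
The manifold $X$ is simply connected, $H^i(X,\O_X)=0$ for $0<i<n$, and $\Pic(X)$ is free with basis $H_1,H_2,S$.
\end{prop}

\begin{proof}
Over $\P^n\setminus T$, the variety $\bar V$ is the projectivisation of a vector bundle of rank two, and $H_2$ has degree one on its fibres. In particular $V$ is rational. So $V$ is simply connected and $H^i(V,\O_V)=0$ for $i>0$.

By Lemma 2.2(i), this $\P^1$-bundle is isomorphic in codimension one to $V\setminus E$. As $V\cap E$ is a prime divisor, $\Pic(V)$ is generated by $H_1$, $H_2$ and $E|_V$. These three classes are independent. Indeed, they have degrees $(0,0,-1)$ on a line in a fibre of $V\cap E\to\Lambda$, they have degrees $(0,1,0)$ on a general $L_x$, and $H_1$ is not numerically trivial.

Now $X$ is a smooth ample divisor on $V$ and $\dim V\ge4$, so the Lefschetz hyperplane theorems give all the assertions.
\end{proof}

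\section{The orbit of $S$}

The class of $\bar X$ in $P$ is $2H^n$, and each $p_i$ maps $S$ birationally onto a hyperplane. Hence on $X$, for $\{i,j\}=\{1,2\}$,
$$H_i^n=2,\qquad H_i^{n-1}\cdot H_j=2n,\qquad H_i^{n-1}\cdot S=1.$$
So $p_i:X\to\P^n$ is generically finite of degree two. Let $\sigma_i$ be its covering involution. By Lemmas 1.1 and 2.2(ii), $\sigma_i$ is an isomorphism in codimension one and
\begin{equation}\label{action}
\sigma_iH_i=H_i,\qquad \sigma_iH_j=2nH_i-H_j,\qquad \sigma_iS=H_i-S.
\end{equation}

Let $\Gamma$ be the group generated by $\sigma_1$ and $\sigma_2$, and put $g=\sigma_1\sigma_2$. The elements of $\Gamma$ are
$$\gamma_{2m}=g^m,\qquad \gamma_{2m+1}=g^m\sigma_1\qquad(m\in\Z).$$
For example, $\gamma_1=\sigma_1$ and $\gamma_{-1}=\sigma_2$. We define prime divisors
$$S_k=\gamma_kS\qquad(k\in\Z).$$

To locate their classes, let $N\subset\Pic(X)\otimes\R$ be the plane spanned by $H_1$ and $H_2$, and put
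$$v=\frac{H_1+H_2}{2n+2},\qquad w=S-v,\qquad v_k=\gamma_kv.$$
By \eqref{action} we have $v+\sigma_iv=H_i=S+\sigma_iS$, so $\sigma_iw=-w$. Thus $\Pic(X)\otimes\R=N\oplus\R w$ is a $\Gamma$-invariant decomposition, and
\begin{equation}\label{Sk}
S_k=v_k+(-1)^kw.
\end{equation}
The class $v$ is big and movable, and $(2n+2)v=S_{-1}+2S_0+S_1$. Applying $\gamma_k$ gives the following.

\begin{lem}
Each $v_k$ is big and movable, and is a positive combination of three of the divisors $S_j$. \qed
\end{lem}

Give $N$ the symmetric bilinear form with $\langle H_i,H_i\rangle=1$ and $\langle H_1,H_2\rangle=n$. It has signature $(1,1)$, and by \eqref{action} it is $\Gamma$-invariant. Let $C$ be the component of $\{u:\langle u,u\rangle>0\}$ containing $H_1$ and $H_2$. This open cone is preserved by $\Gamma$, since $\sigma_i$ fixes $H_i$. Its two edges are irrational, since $n^2-1$ is not a square.

On $N$, the isometry $g$ has determinant $1$ and trace $4n^2-2>2$. So the edges of $C$ are spanned by vectors $e_+,e_-$ with $ge_\pm=\lambda^{\pm1}e_\pm$ for some $\lambda>1$. We normalise them so that $\langle e_+,e_-\rangle=1$. Then
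\begin{equation}\label{vk}
v_k=a_ke_++b_ke_-,\qquad a_k,b_k>0,\qquad a_{k+2}=\lambda a_k,\qquad b_{k+2}=\lambda^{-1}b_k.
\end{equation}
By \eqref{Sk} and \eqref{vk}, the classes $S_k$ are distinct. Also, the translates by powers of $g$ of the cone spanned by $v_0$ and $v_2$ cover $C$.

We next attach a linear form to each $S_k$. The birational morphism $S\to\Lambda$ is an isomorphism outside a subset of $\Lambda$ of codimension at least two. A general line in $\Lambda$ avoids this subset, and so lifts to a curve $\ell\subset S$. Since $K_X\sim0$, adjunction gives
$$\ell\cdot H_1=\ell\cdot H_2=1,\qquad \ell\cdot S=\ell\cdot K_S=-n.$$
Define $\ell_k(D)=\ell\cdot\gamma_k^{-1}D$. The group $\Gamma$ permutes these linear forms.

\begin{lem}
(i) The form $\ell_k$ is non-negative on every prime divisor other than $S_k$, and on every movable class.

(ii) Put $c=n+\frac1{n+1}$. For $u\in N$ and $t\in\R$,
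$$\ell_k(u+tw)=2\langle u,v_k\rangle-(-1)^kct.$$

(iii) We have $\ell_k(S_k)=-n$ and $\ell_k(S_{k\pm2})=n-2$. Consequently
\begin{equation}\label{neg}
(\ell_k+\ell_{k+2})(aS_k+bS_{k+2})=-2(a+b).
\end{equation}
\end{lem}

\begin{proof}
(i) The curves $\ell$ cover a dense subset of $S$, so $\ell\cdot D\ge0$ for every prime divisor $D\ne S$. Applying $\gamma_k$ gives the first assertion. A mobile linear system has a member not containing $S_k$, which gives the second.

(ii) We have $2\langle H_i,v\rangle=1=\ell\cdot H_i$, so $\ell\cdot u=2\langle u,v\rangle$ for $u\in N$. Also $\ell\cdot w=-n-\frac1{n+1}=-c$. This is the case $k=0$, and the general case follows by invariance.

(iii) From \eqref{action},
$$S_2=(2n-1)H_1-H_2+S,\qquad S_{-2}=(2n-1)H_2-H_1+S.$$
Both have degree $(2n-2)-n=n-2$ on $\ell$. Since $\sigma_1g\sigma_1=g^{-1}$, the element $\gamma_k$ maps the pair $\{S_2,S_{-2}\}$ to the pair $\{S_{k+2},S_{k-2}\}$. The assertion follows.
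\end{proof}

\section{Proof of Theorem 0.3}

The inequalities of Lemma 3.2(i) already force a rational class to be big.

\begin{prop}
Let $M$ be a non-zero real divisor class with $\ell_k(M)\ge0$ for all $k$. Then either $M$ is a positive multiple of $e_+$ or $e_-$, or $M$ is big and is a non-negative combination of finitely many of the $S_k$.
\end{prop}

\begin{proof}
Write $M=u+tw$ with $u=re_++se_-$. By Lemma 3.2(ii) and \eqref{vk},
$$2(rb_k+sa_k)\ge(-1)^kct\qquad\text{for all }k.$$
As $k\to+\infty$ we have $a_k\to\infty$ and $b_k\to0$. Hence $s\ge0$. If $s=0$, letting $k\to+\infty$ through both parities gives $t=0$. Letting $k\to-\infty$ shows in the same way that $r\ge0$, and that $r=0$ implies $t=0$. So either the first alternative holds, or $u\in C$.

Suppose that $u\in C$. The hypothesis and the conclusion are both $\Gamma$-invariant. Applying $\sigma_1$ if necessary, we may assume $t\ge0$. Applying a power of $g$, which fixes $w$, we may also assume that $u=av_0+bv_2$ with $a,b\ge0$ and $a+b>0$. Consider the effective real divisor
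$$D=aS_0+bS_2=u+(a+b)w.$$
We have $M=D+(t-a-b)w$. By \eqref{neg} and Lemma 3.2(ii),
$$0\le(\ell_0+\ell_2)(M)=-2(a+b)-2c(t-a-b).$$
This forces $t<a+b$. With $\theta=t/(a+b)\in[0,1)$ we obtain
$$M=(1-\theta)u+\theta D.$$
By Lemma 3.1, $u$ is big and is a non-negative combination of finitely many of the $S_k$. The same is therefore true of $M$.
\end{proof}

\begin{proof}[Proof of Theorem 0.3]
The stated properties of $X$ are given by Lemma 2.1 and Proposition 2.3. The $S_k$ are distinct, form a $\Gamma$-orbit, and are birational to $\Lambda$. This proves (i).

A prime divisor different from all the $S_k$ satisfies the hypothesis of Proposition 4.1, by Lemma 3.2(i). Its class is rational, so it is not a multiple of $e_\pm$. Hence it is big and lies in the cone generated by the $S_k$. This proves (ii) and the first assertion of (iv).

For (iii), let $D$ be an effective divisor which is not big. By (ii), its components are among the $S_k$. Suppose that $S_j$ and $S_k$ both occur, with $j<k$. If $k-j$ is odd, then $S_j+S_k=v_j+v_k$ is big, which is impossible.

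Suppose that $k-j$ is even and at least four. By \eqref{vk}, $v_{j+2}=av_j+bv_k$ with $a,b>0$. The vectors $v_j$ and $v_k$ are distinct points of $C$ with the same square $\langle v,v\rangle$, so $\langle v_j,v_k\rangle>\langle v,v\rangle$. Taking squares gives $\langle v,v\rangle>(a+b)^2\langle v,v\rangle$, so $a+b<1$. By \eqref{Sk},
$$aS_j+bS_k=(a+b)S_{j+2}+(1-a-b)v_{j+2}.$$
This class is big, which is again impossible. Hence $k-j=2$, and $D$ has the form stated.

Conversely, let $D=aS_k+bS_{k+2}$ with integers $a,b\ge0$. Removing the fixed part of $|D|$ from $D$ leaves a mobile divisor $a'S_k+b'S_{k+2}$ with $a',b'\ge0$. Lemma 3.2(i) and \eqref{neg} give $a'=b'=0$. So $h^0(X,D)=1$. The same applies to every multiple of $D$, so $D$ is not big. This proves (iii).

Finally, by Lemma 3.2(i) and Proposition 4.1, a non-zero movable class which is not big lies on the ray of $e_+$ or of $e_-$. Each of these rays is a limit of the rays of the $v_k$, and so is movable. Each is also a limit of the rays of the $S_k$, and so is not big. This completes the proof of (iv).
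\end{proof}

\section{The case of threefolds}

From now on $n=3$.

\begin{proof}[Proof of Theorem 0.1]
By Theorem 0.3(iii), every divisor with two independent sections is big, and no positive multiple of any $S_k$ is mobile. It remains to show that the $S_k$ survive small deformations of $X$.

The surface $S$ is smooth and rational, and its normal bundle is $K_S$. Since $H^1(S,K_S)=0$, it deforms with $X$ by Kodaira's stability theorem \cite{Kod}. Each $\gamma_k$ is a composite of flops \cite{Kol}, and flops of threefolds can be performed in families \cite[Theorem 11.10]{KM}. So, as in \cite[\S2]{Wil}, each $S_k$ also deforms with $X$.
\end{proof}

\begin{proof}[Proof of Corollary 0.2]
Deformations of $X$ are unobstructed, so we may take the base $\Delta$ of the Kuranishi family to be a ball. Since $H^1(X,\O_X)=H^2(X,\O_X)=0$, every line bundle extends over the family, and we identify $\Pic(X_t)$ with $\Pic(X)$. After shrinking $\Delta$, some class $A$ is ample on every fibre.

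For each class $L$, the function $t\mapsto h^0(X_t,L)$ is upper semicontinuous in the analytic Zariski topology. This has two consequences. First, the class $S_k$ is effective on every fibre, because it is effective on all fibres near $X$. Second, for $t$ outside a countable union of proper analytic subsets,
\begin{equation}\label{semi}
h^0(X_t,L)\le h^0(X,L)\qquad\text{for all }L\in\Pic(X).
\end{equation}

Fix such a $t$. Then $h^0(X_t,mS_k)=1$ for all $m>0$. The divisor in the class $S_k$ on $X_t$ is prime. For otherwise \eqref{semi} would express $S_k$ on $X$ as a sum of two non-zero effective classes, whereas $|S_k|$ consists of one prime divisor. So $X_t$ contains infinitely many rigid non-movable surfaces.

Suppose that $h^0(X_t,L)\ge2$. By \eqref{semi}, $L$ is big on $X$, so $mL-A$ is effective on $X$ for some $m>0$. The proof of Theorem 0.3 shows that this class is a non-negative combination of finitely many of the $S_k$. These are effective on $X_t$, and $A$ is ample there. Hence $L$ is big on $X_t$.
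\end{proof}

\begin{rem}
The numbers $c_2(X)\cdot S_k$ tend to infinity with $|k|$. To see this, note that $H_1$ is nef and big, with $H_1^3=2$ and $h^0(X,H_1)\ge4$. Riemann--Roch and vanishing give $c_2\cdot H_1>0$. So $c_2$ is a non-zero rational linear form on $N$, and cannot vanish on the irrational classes $e_\pm$. It is non-negative on movable classes \cite[Remark 1.2]{Wil}, so $c_2\cdot e_\pm>0$. The claim now follows from \eqref{Sk} and \eqref{vk}.
\end{rem}

\begin{rem}
The threefold $X$ has finitely many minimal models up to isomorphism, as the Morrison--Kawamata cone conjecture predicts. Let $\Pi$ be the closed cone of movable classes $u+tw$ with $u$ in the cone spanned by $v_0$ and $v_2$. By Proposition 4.1, every non-zero class in $\Pi$ is big. The decomposition of the movable cone into nef cones of minimal models is locally finite inside the big cone \cite[Theorem 2.6]{Kaw}, so only finitely many of these nef cones meet $\Pi\setminus\{0\}$. By the proof of Proposition 4.1, every big movable class has a translate in $\Pi$ under a power of $g$. So the nef cones of minimal models fall into finitely many $\Gamma$-orbits.
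\end{rem}

\end{document}
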